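\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On braided exterior algebras and their $R$-matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kashaev and Mangazeev that identify the exterior algebra with a one-parameter family of Nichols algebras, determine its structure constants, and compute the $R$-matrices attached to its diagonal automorphisms.

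A single product expansion yields both the antipode and the twisted adjoint action, so that no diagrammatic calculus or $q$-hypergeometric summation is needed. The argument works over any field, in any dimension, and for all nonzero values of the parameters.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a vector space over a field $\F$, with a linearly ordered basis $\B$ of any cardinality, and let $p\in\F^\times$. Define $\tau\in\operatorname{Aut}(V\otimes V)$ by
\begin{equation}\label{eq:tau}
\tau(a\otimes b)=
\begin{cases}
-p\,b\otimes a&\text{if } a<b,\\
-a\otimes a&\text{if } a=b,\\
(p-1)\,a\otimes b-b\otimes a&\text{if } a>b,
\end{cases}
\qquad a,b\in\B.
\end{equation}
This is a normalisation of the standard Hecke-type solution of the Yang--Baxter equation, see~\cite{Ji} and, for the two-parameter form, \cite{BW}. The equation involves at most three basis vectors at a time and has coefficients in $\mathbb{Z}[p]$, so it holds for all $\F$, $\B$ and $p$.

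Kashaev and Mangazeev~\cite[Theorems 1--3]{KM} proved that $\tau$ makes the ordinary exterior algebra $\bigwedge V$ into a braided Hopf algebra $\Lambda_p(V)$, calculated its structure constants, and identified it with the Nichols algebra of $(V,\tau)$. They then found a closed formula~\cite[Theorem 4]{KM} for the $R$-matrices that the construction of Garoufalidis--Kashaev~\cite{GK} attaches to $\Lambda_p(V)$. Quadratic algebras of Hecke braidings go back to Gurevich~\cite{Gu}. In characteristic zero, they were known to be Nichols algebras when $p$ is $1$ or not a root of unity~\cite[Proposition 3.4]{AS}; see also~\cite{AMS}, and~\cite{AJ} for $\dim(V)=2$.

In~\cite{KM}, the product, coproduct and antipode are obtained by three inductions. The main step towards the $R$-matrix is the calculation of a twisted adjoint action. The Murakami--Ohtsuki--Yamada (MOY) calculus~\cite{MOY} reduces it to a double sum, which is evaluated by the $q$-Vandermonde and $q$-binomial formulas. The formula for the braiding of $\Lambda_p(V)$ is proved separately, using an action of $U_q(\mathfrak{gl}_2)$, the commutation rule for divided powers, and another double sum.

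In this note, we prove all four theorems, and the formula for the braiding, without these tools. We work inside the Nichols algebra from the start, so that there is no Hopf structure to construct, and the coproduct is found by multiplying out. The rest follows from three identities, each with a proof of a few lines. For $x$ of degree $m$ and $y$ of degree $n$, and with $\phi_u$ the scaling by $u$, they read
\begin{gather*}
(1\otimes x)\Delta y=(Sx_{(1)}\otimes1)\Delta(x_{(2)}y),\\
(S\phi_uy_{(1)})\,y_{(2)}=(1-u)(1-up)\cdots(1-up^{n-1})\,y,\qquad
\nabla\hat\tau(x\otimes y)=p^{mn}xy.
\end{gather*}
The main point is that the third identity removes the crossing from the adjoint action, which thereby becomes a special case of the second. The calculation proving the second identity also determines the antipode. Finally, the braiding is one homogeneous component of the first identity. The identities themselves are of familiar kinds, and we indicate their origins as they appear. What we contribute is this way of deriving the results of~\cite{KM} from them.

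\subsection*{Outline}
Section~\ref{sec:prelim} collects the general facts that we use. Section~\ref{sec:ext} proves Theorem~\ref{thm:hopf}, which comprises Theorems 1--3 of~\cite{KM}. Section~\ref{sec:braiding} treats the braiding. Section~\ref{sec:R} proves Theorem~\ref{thm:R}, which is Theorem 4 of~\cite{KM}, and records the matrix coefficients.

\section{Nichols algebras and their braided tensor squares}\label{sec:prelim}

We begin with the definition of the Nichols algebra of an arbitrary braided vector space $(V,\tau)$, see~\cite[Section 2]{AS} or~\cite[Chapters 1 and 7]{HS}.

The tensor algebra $T(V)$ is a graded braided Hopf algebra with $V$ primitive. On $V^{\otimes m}\otimes V^{\otimes n}$, its braiding moves the last $n$ factors past the first $m$, by $mn$ applications of $\tau$ to adjacent factors. The \emph{Nichols algebra} $\NA(V)=\bigoplus_{n\ge0}\NA^n$ is the unique graded braided Hopf algebra quotient of $T(V)$ such that $\NA^0=\F$, $\NA^1=V$, and every primitive element lies in $V$.

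We write $\nabla$, $\Delta$, $\epsilon$, $S$ and $\hat\tau$ for its product, coproduct, counit, antipode and braiding, and $\pi_n$ for the projection onto $\NA^n$. By construction,
\begin{equation}\label{eq:degree}
\hat\tau(\NA^m\otimes\NA^n)\subseteq\NA^n\otimes\NA^m.
\end{equation}
We use Sweedler's notation $\Delta x=x_{(1)}\otimes x_{(2)}$, with an implicit sum whose tensor factors are chosen homogeneous.

Products in $\NA(V)\otimes\NA(V)$ refer to the associative multiplication $(\nabla\otimes\nabla)(\id\otimes\hat\tau\otimes\id)$. Thus,
\begin{equation}\label{eq:square}
(x\otimes1)(1\otimes y)=x\otimes y,\qquad (1\otimes x)(y\otimes1)=\hat\tau(x\otimes y),
\end{equation}
and the bialgebra axiom says that $\Delta$ is multiplicative.

\begin{lemma}\label{lem:B}
For all $x,y\in\NA(V)$, we have
\begin{equation}\label{eq:B}
B(x\otimes y):=(1\otimes x)\Delta y=(Sx_{(1)}\otimes1)\Delta(x_{(2)}y).
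\end{equation}
\end{lemma}
\begin{proof}
The antipode axiom gives $(Sx_{(1)}\otimes1)\Delta x_{(2)}=(Sx_{(1)})x_{(2)}\otimes x_{(3)}=1\otimes x$. Multiply on the right by $\Delta y$.
\end{proof}
\begin{remark}
This is a one-sided version of Schauenburg's formula for the braiding of a Hopf algebra~\cite{Sch}. It appears as a diagram in the proof of~\cite[Proposition 5]{KM}.
\end{remark}

\section{Exterior algebras as Nichols algebras}\label{sec:ext}
\subsection{Notation}
From here on, $\tau$ is the braiding~\eqref{eq:tau}. The letters $A,E,F,G,H$ stand for finite subsets of $\B$. We put
\[
\theta_{E,F}:=\big|\{(a,b)\in E\times F\mid a>b\}\big|,\qquad \theta_{a,F}:=\theta_{\{a\},F}.
\]
This symbol is additive in each argument under disjoint unions, and $\theta_{A,A}=\binom{|A|}{2}$. We also put
\[
(u;p)_n:=\prod_{j=0}^{n-1}(1-up^j),\qquad [n]_p:=\sum_{j=0}^{n-1}p^j,\qquad \gamma_k:=(-1)^kp^{k(k-1)/2}.
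\]
Let $f_E\in\NA(V)$ be the product of the elements of $E$ in increasing order, with $f_\emptyset=1$.

\subsection{Structure constants}
\begin{lemma}\label{lem:expand}
In $\NA(V)$, we have $v^2=0$ for all $v\in V$. The elements $f_E$ span $\NA(V)$ and satisfy
\begin{align}
f_Ef_F&=\delta_{|E\cap F|,0}\,(-1)^{\theta_{E,F}}f_{E\cup F},\label{eq:prod}\\
\Delta f_E&=\sum_{A\subseteq E}(-p)^{\theta_{A,E\setminus A}}f_A\otimes f_{E\setminus A}.\label{eq:coprod}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:tau}, $\tau$ acts as $-1$ on the tensors $a\otimes a$ and $a\otimes b+b\otimes a$, hence on every $v\otimes v$. Since
\[
\Delta(v^2)=v^2\otimes1+(\id+\tau)(v\otimes v)+1\otimes v^2,
\]
the element $v^2$ is primitive of degree two, and so it is zero. In particular, the elements of $\B$ anticommute. Sorting words gives the spanning property and~\eqref{eq:prod}.

Now multiply out the ordered product $\Delta f_E=\prod_{a\in E}(a\otimes1+1\otimes a)$. In the term where the first summand is chosen exactly for $a\in A$, move these factors to the left. A factor $a\otimes1$ has to pass $1\otimes b$ precisely when $b\in E\setminus A$ and $b<a$, and then
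\[
(1\otimes b)(a\otimes1)=\tau(b\otimes a)=-p\,(a\otimes1)(1\otimes b).
\]
There are $\theta_{A,E\setminus A}$ such pairs, which proves~\eqref{eq:coprod}.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $u$ be a scalar or an indeterminate, and let $S_u:=\sum_{k\ge0}\gamma_ku^k\pi_k$. Then
\begin{equation}\label{eq:factor}
(S_uy_{(1)})\,y_{(2)}=(u;p)_n\,y,\qquad\forall y\in\NA^n.
\end{equation}
\end{lemma}
\begin{proof}
Take $y=f_E$. Since $S_uf_A=(-u)^{|A|}p^{\theta_{A,A}}f_A$ and the signs in~\eqref{eq:prod} and~\eqref{eq:coprod} cancel, the left-hand side is
\[
\sum_{A\subseteq E}(-u)^{|A|}p^{\theta_{A,A}+\theta_{A,E\setminus A}}f_E
=\sum_{A\subseteq E}\prod_{a\in A}\big(-up^{\theta_{a,E}}\big)f_E
=\prod_{a\in E}\big(1-up^{\theta_{a,E}}\big)f_E.
\]
As $a$ runs through $E$, the exponent $\theta_{a,E}$ runs through $0,1,\dots,n-1$.
\end{proof}

\begin{theorem}[{\cite[Theorems 1--3]{KM}}]\label{thm:hopf}
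The identity map of $V$ extends to an isomorphism of graded algebras $\bigwedge V\to\NA(V)$. Hence $\bigwedge V$ carries a braided Hopf algebra structure $\Lambda_p(V)$, with $V$ primitive and with braiding induced by $\tau$, and $\Lambda_p(V)$ is the Nichols algebra of $(V,\tau)$. In the basis $\{f_E\}$, the product is~\eqref{eq:prod}, the coproduct is~\eqref{eq:coprod}, and the antipode is
\begin{equation}\label{eq:antipode}
Sf_E=\gamma_{|E|}f_E.
\end{equation}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:expand} gives a graded surjection $\bigwedge V\to\NA(V)$. It is injective if, for each $n$, the $f_E$ with $|E|=n$ are linearly independent. This holds for $n\le1$. If it holds for $n-1$, then the tensors $a\otimes f_{E\setminus\{a\}}$, indexed by the pairs $(a,E)$ with $a\in E$ and $|E|=n$, are independent. Applying $(\pi_1\otimes\id)\Delta$ to a relation $\sum_{|E|=n}c_Ef_E=0$, we get
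\[
\sum_{|E|=n}\sum_{a\in E}c_E(-p)^{\theta_{a,E}}\,a\otimes f_{E\setminus\{a\}}=0,
\]
so all the $c_E$ vanish.

At $u=1$, Lemma~\ref{lem:factor} reads $(S_1y_{(1)})y_{(2)}=\epsilon(y)1$. Therefore $S_1y=(S_1y_{(1)})y_{(2)}Sy_{(3)}=Sy$, which is~\eqref{eq:antipode}.
\end{proof}

Below, we write $\Lambda^n$ for the degree $n$ component of $\Lambda_p(V)=\NA(V)$.

\begin{remark}
For $\dim(V)\ge2$, different values of $p$ give non-isomorphic structures. Indeed, $V$ is the space of primitive elements, and $S$ acts as $p$ on $V\cdot V=\Lambda^2\ne0$.
\end{remark}
\begin{remark}
The independence argument rests on the observation used in~\cite[Theorem 3]{KM} to exclude higher primitive elements. For quantum exterior algebras, the counterpart of~\eqref{eq:coprod} is in~\cite[Section 3.1]{CKM}. The expansion in Lemma~\ref{lem:factor} is the one behind the classical subset proof of the $q$-binomial theorem.
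\end{remark}

\section{The braiding of \texorpdfstring{$\Lambda_p(V)$}{the exterior algebra}}\label{sec:braiding}

For $k\ge0$, define operators on $\Lambda_p(V)^{\otimes2}$ which transfer $k$ letters to the left or to the right:
\begin{equation}\label{eq:LR}
L^{\langle k\rangle}(x\otimes y):=x\,\pi_k(y_{(1)})\otimes y_{(2)},\qquad
R^{\langle k\rangle}(x\otimes y):=x_{(1)}\otimes\pi_k(x_{(2)})\,y.
\end{equation}
They are the divided powers of $L:=L^{\langle1\rangle}$ and $R:=R^{\langle1\rangle}$. To see this, take the coefficient of $u$ in~\eqref{eq:factor}, which gives $\pi_1(z_{(1)})\pi_k(z_{(2)})=[k+1]_p\,\pi_{k+1}z$ for all $z$. By coassociativity,
\[
L^{\langle k\rangle}L=[k+1]_pL^{\langle k+1\rangle},\qquad RR^{\langle k\rangle}=[k+1]_pR^{\langle k+1\rangle}.
\]
So the operators~\eqref{eq:LR} equal the quotients $L^k/([1]_p\cdots[k]_p)$ and $R^k/([1]_p\cdots[k]_p)$ used in~\cite{KM} whenever the denominator is nonzero, and they remain defined when it vanishes.

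\begin{proposition}\label{prop:ladder}
Let $x\in\Lambda^m$, $y\in\Lambda^n$ and $0\le i\le n$. Then
\begin{equation}\label{eq:ladder}
(1\otimes x)\big(\pi_i(y_{(1)})\otimes y_{(2)}\big)=\sum_{k=0}^{\min(i,m)}\gamma_kL^{\langle i-k\rangle}R^{\langle m-k\rangle}(x\otimes y).
\end{equation}
In particular,
\begin{equation}\label{eq:braiding}
\hat\tau(x\otimes y)=\sum_{k=0}^{\min(m,n)}\gamma_kL^{\langle n-k\rangle}R^{\langle m-k\rangle}(x\otimes y).
\end{equation}
\end{proposition}
\begin{proof}
Apply $\pi_i\otimes\id$ to~\eqref{eq:B}. By~\eqref{eq:degree}, the expression $(1\otimes x)\Delta y$ gives the left-hand side of~\eqref{eq:ladder}. In the other expression, the terms with $x_{(1)}$ of degree $k$ give zero if $k>i$. Otherwise, by~\eqref{eq:antipode}, they give
\[
\gamma_k\,(x_{(1)}\otimes1)\cdot(\pi_{i-k}\otimes\id)\Delta\big(\pi_{m-k}(x_{(2)})y\big)=\gamma_kL^{\langle i-k\rangle}R^{\langle m-k\rangle}(x\otimes y).
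\]
For $i=n$, the left-hand side of~\eqref{eq:ladder} is $(1\otimes x)(y\otimes1)=\hat\tau(x\otimes y)$.
\end{proof}
\begin{remark}
Formula~\eqref{eq:braiding} is~\cite[Proposition 3]{KM}. In other normalisations, it goes back to~\cite[Theorem 5.1]{MOY} and~\cite[Corollary 6.2.3]{CKM}. Brundan~\cite{Br} gives an integral version in the $q$-Schur category, whose defining relations include a form of the bialgebra axiom.
\end{remark}

\section{Twisted adjoint actions and \texorpdfstring{$R$}{R}-matrices}\label{sec:R}
\subsection{The closed formula}
For $t\in\F^\times$, let $\phi_t:=\sum_kt^k\pi_k$. It is an automorphism of the graded braided Hopf algebra $\Lambda_p(V)$. The associated right action and $R$-matrix are defined by
\begin{align}
\lambda&:=\nabla(\nabla\otimes\id)(S\phi_t\otimes\id\otimes\id)(\hat\tau\otimes\id)(\id\otimes\Delta),\label{eq:lambda}\\
\rho&:=(\phi_t\otimes\lambda)(\hat\tau\otimes\id)(\id\otimes\Delta).\label{eq:rho}
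\end{align}
The Yang--Baxter equation for $\rho$ belongs to the general theory of~\cite{GK}, from which~\cite{KM} also takes it. We shall not use it: the task is to calculate $\rho$.

\begin{lemma}\label{lem:absorb}
For $x\in\Lambda^m$ and $y\in\Lambda^n$, we have $\nabla\hat\tau(x\otimes y)=p^{mn}xy$.
\end{lemma}
\begin{proof}
In each of the three cases of~\eqref{eq:tau}, the relations $ba=-ab$ and $a^2=0$ give $\nabla\tau(a\otimes b)=p\,ab$. Hence, applying $\tau$ to two adjacent factors of a tensor in $V^{\otimes(m+n)}$ multiplies its image in $\Lambda^{m+n}$ by $p$. The braiding is induced by $mn$ such operations.
\end{proof}
\begin{remark}
In the language of webs, this is the well-known rule that a vertex absorbs a crossing of its legs at the cost of a scalar.
\end{remark}

\begin{proposition}\label{prop:action}
For $x\in\Lambda^m$ and $y\in\Lambda^n$, we have $\lambda(x\otimes y)=(tp^m;p)_n\,xy$.
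\end{proposition}
\begin{proof}
If $y_{(1)}$ has degree $k$, then $S\phi_t\otimes\id$ acts on $\hat\tau(x\otimes y_{(1)})\in\Lambda^k\otimes\Lambda^m$ as the scalar $\gamma_kt^k$. Lemmas~\ref{lem:absorb} and~\ref{lem:factor} now give
\[
\lambda(x\otimes y)=\sum_{k}\gamma_kt^kp^{mk}\,x\,\pi_k(y_{(1)})\,y_{(2)}=x\,(S_{tp^m}y_{(1)})\,y_{(2)}=(tp^m;p)_n\,xy.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 4]{KM}}]\label{thm:R}
On $\Lambda^m\otimes\Lambda^n$, we have
\begin{align}
\rho&=\sum_{i=0}^nt^i(tp^m;p)_{n-i}\sum_{k=0}^{\min(i,m)}\gamma_kL^{\langle i-k\rangle}R^{\langle m-k\rangle}\label{eq:R1}\\
&=\sum_{k=0}^{\min(m,n)}t^k\gamma_k\,W_{n-k}(tp^m,tL;p)\,R^{\langle m-k\rangle},\label{eq:R2}
\end{align}
where $W_r(u,tL;p):=\sum_{j=0}^r(u;p)_{r-j}\,t^jL^{\langle j\rangle}$.
\end{theorem}
\begin{proof}
Let $x\in\Lambda^m$ and $y\in\Lambda^n$. If $y_{(1)}$ has degree $i$, then $\hat\tau(x\otimes y_{(1)})\otimes y_{(2)}$ lies in $\Lambda^i\otimes\Lambda^m\otimes\Lambda^{n-i}$. By Proposition~\ref{prop:action}, the map $\phi_t\otimes\lambda$ acts on this space as $t^i(tp^m;p)_{n-i}\,\id\otimes\nabla$. Thus,
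\[
\rho(x\otimes y)=\sum_{i=0}^nt^i(tp^m;p)_{n-i}\,(1\otimes x)\big(\pi_i(y_{(1)})\otimes y_{(2)}\big).
\]
Substituting~\eqref{eq:ladder} gives~\eqref{eq:R1}, and setting $i=k+j$ gives~\eqref{eq:R2}.
\end{proof}
\begin{remark}
The MOY diagrammatic statement in~\cite[Theorem 4]{KM} is the $i$-th summand of~\eqref{eq:R1}. Indeed, with diagrams read upwards and vertices standing for $\Delta$ and $\nabla$, definition~\eqref{eq:LR} says that
\[
L^{\langle i-k\rangle}R^{\langle m-k\rangle}(\pi_m\otimes\pi_n)=
\begin{tikzpicture}[xscale=1.3,yscale=.37,baseline=24]
\draw[thick,-stealth] (0,0)--(0,5);
\draw[thick,-stealth] (1,0)--(1,5);
\draw[thick] (0,1)--(1,2) (1,3)--(0,4);
\node[left] at (0,.4) {\tiny $m$};
\node[left] at (0,2.5) {\tiny $k$};
\node[left] at (0,4.5) {\tiny $i$};
\node[right] at (1,.4) {\tiny $n$};
\node[right] at (1,4.5) {\tiny $m+n-i$};
\end{tikzpicture}.
\]
\end{remark}

\subsection{Matrix coefficients}
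Both theorems are now proved. For completeness, we deduce the matrix coefficients, following the method of~\cite[Lemma 9]{KM}. Fix $E$ and $F$. For $G\subseteq E\setminus F$ and $H\subseteq F\setminus E$, put
\[
E':=(E\setminus G)\cup H,\qquad F':=(F\setminus H)\cup G,\qquad d_a:=\theta_{a,G}-\theta_{a,H},
\]
and
\[
b_{G,H}:=(-1)^{\theta_{E,F}}(-p)^{\theta_{F',E'}}\prod_{a\in E\cap F}\big(-p^{d_a}\big)\prod_{a\in G}\big(1-p^{d_a}\big).
\]
\begin{proposition}\label{prop:coeff}
With the sums running over such pairs $(G,H)$, we have
\begin{align*}
\hat\tau(f_E\otimes f_F)&=\sum_{|G|=|H|}b_{G,H}\,f_{F'}\otimes f_{E'},\\
\rho(f_E\otimes f_F)&=\sum_{|G|\le|H|}t^{|F'|}(tp^{|E|};p)_{|H|-|G|}\,b_{G,H}\,f_{F'}\otimes f_{E'}.
\end{align*}
\end{proposition}
\begin{proof}
Both sides of~\eqref{eq:ladder} equal $(\pi_i\otimes\id)B(x\otimes y)$. By~\eqref{eq:braiding} and~\eqref{eq:R1}, it therefore suffices to show that $B(f_E\otimes f_F)=\sum_{G,H}b_{G,H}f_{F'}\otimes f_{E'}$. Lemma~\ref{lem:B} gives
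\[
B(f_E\otimes f_F)=\sum_{A\subseteq E}\gamma_{|A|}(-p)^{\theta_{A,E\setminus A}}(f_A\otimes1)\Delta(f_{E\setminus A}f_F).
\]
Letters are conserved with multiplicity, so only tensors of the form $f_{F'}\otimes f_{E'}$ occur. A set $A$ contributes to such a tensor exactly when $E\cap F\subseteq A\subseteq(E\cap F)\cup G$, and its contribution is
\[
\gamma_{|A|}(-1)^{\theta_{E\setminus A,F}+\theta_{A,F'\setminus A}}(-p)^{\theta_{A,E\setminus A}+\theta_{F'\setminus A,E'}}
=(-1)^{\theta_{E,F}}(-p)^{\theta_{F',E'}}\prod_{a\in A}\big(-p^{d_a}\big).
\]
Here we used the additivity of $\theta$ and the equalities $\theta_{a,E}-\theta_{a,E'}=d_a=\theta_{a,F'}-\theta_{a,F}$. Summing over $A$ gives $b_{G,H}$.
\end{proof}
\begin{remark}
In the notation of~\cite{KM}, $b_{G,H}=(-1)^{|E||F|}\beta_{E,G;F,H}$. The sum for $\rho$ is restricted there to pairs for which $a\mapsto\theta_{a,H}$ is injective on $G$. This restriction should be dropped: for $E=G=\{3,4\}$ and $F=H=\{1,2\}$, the map is constant, whereas $b_{G,H}=p(1-p)(1-p^2)$.
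\end{remark}

\section{Conclusions and Discussion}

The antipode, the divided powers and the twisted adjoint action of $\Lambda_p(V)$ all come from identity~\eqref{eq:factor}. They correspond, respectively, to its value at $u=1$, its linear term in $u$, and its value at $u=tp^m$. The braiding and the $R$-matrix are then assembled from the homogeneous components of~\eqref{eq:B}.

The proof also shows that Theorem~\ref{thm:R} depends only on the Hecke relation. Let $\tau$ be any braiding with $(\tau+\id)(\tau-p\id)=0$ and $p\ne0$. The image of $\tau-p\id$ consists of primitive elements of $T(V)$, so $\nabla\tau=p\nabla$ in $\NA(V)$, and Lemma~\ref{lem:absorb} holds. Put $\mu:=\nabla(S_u\otimes\id)$. That lemma and the equality $\gamma_{k+1}=-p^k\gamma_k$ give
\[
\mu(w\,\Delta v)=(1-up^{k+l})\,\mu(w)\,v,\qquad w\in\NA^k\otimes\NA^l,\quad v\in V,
\]
and~\eqref{eq:factor} follows by induction on the degree. The proofs of the equality $S=S_1$, of Propositions~\ref{prop:ladder} and~\ref{prop:action}, and of Theorem~\ref{thm:R} then apply unchanged.

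We have not addressed the conjecture of~\cite{KM} that the knot invariants of $\rho$ are the Links--Gould polynomials of $U_q(\mathfrak{gl}(N|1))$, where $N=\dim(V)$.

\begin{thebibliography}{99}

\bibitem{AJ} N.~Andruskiewitsch and J.~M.~Jury Giraldi.
Nichols algebras that are quantum planes.
\emph{Linear Multilinear Algebra}, 66:961--991, 2018.

\bibitem{AS} N.~Andruskiewitsch and H.-J.~Schneider.
Pointed Hopf algebras.
In \emph{New directions in Hopf algebras}, Math. Sci. Res. Inst. Publ. 43, pages 1--68. Cambridge Univ. Press, 2002.

\bibitem{AMS} A.~Ardizzoni, C.~Menini, and D.~\c{S}tefan.
A Milnor--Moore type theorem for braided bialgebras.
arXiv:math/0604181.

\bibitem{BW} G.~Benkart and S.~Witherspoon.
Representations of two-parameter quantum groups and Schur--Weyl duality.
arXiv:math/0108038.

\bibitem{Br} J.~Brundan.
The $q$-Schur category and polynomial tilting modules for quantum $GL_n$.
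arXiv:2407.07228.

\bibitem{CKM} S.~Cautis, J.~Kamnitzer, and S.~Morrison.
Webs and quantum skew Howe duality.
\emph{Math. Ann.}, 360:351--390, 2014.

\bibitem{GK} S.~Garoufalidis and R.~Kashaev.
Multivariable knot polynomials from braided Hopf algebras with automorphisms.
arXiv:2311.11528.

\bibitem{Gu} D.~I.~Gurevich.
Algebraic aspects of the quantum Yang--Baxter equation.
\emph{Leningrad Math. J.}, 2:801--828, 1991.

\bibitem{HS} I.~Heckenberger and H.-J.~Schneider.
\emph{Hopf algebras and root systems}.
Math. Surveys Monogr. 247. Amer. Math. Soc., 2020.

\bibitem{Ji} M.~Jimbo.
A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation.
\emph{Lett. Math. Phys.}, 11:247--252, 1986.

\bibitem{KM} R.~Kashaev and V.~Mangazeev.
On braided Hopf structures on exterior algebras.
arXiv:2505.15569, version dated June 20, 2025.

\bibitem{MOY} H.~Murakami, T.~Ohtsuki, and S.~Yamada.
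Homfly polynomial via an invariant of colored plane graphs.
\emph{Enseign. Math. (2)}, 44:325--360, 1998.

\bibitem{Sch} P.~Schauenburg.
On the braiding on a Hopf algebra in a braided category.
\emph{New York J. Math.}, 4:259--263, 1998.

\end{thebibliography}
\end{document}
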